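\documentclass[11pt]{article}

\title{A short proof of Hutchings's inequality for Reeb orbits intersecting a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}

\begin{document}

\maketitle

\begin{abstract}
Consider a surface in a closed contact three-manifold, transverse to the Reeb flow and bounded by Reeb orbits around which the flow is a rigid rotation. Hutchings proved that the supremum of the frequencies with which Reeb orbits intersect the surface is at least the area of the surface divided by the contact volume. We give a short proof of this theorem. We add to the contact form a small multiple of a one-form dual to the surface, chosen so that the Reeb flow is only reparametrized, and we apply the Weyl law. Degenerate contact forms need no separate treatment. The same argument gives the opposite bound for the infimum of the frequencies.
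\end{abstract}

\tableofcontents

\section{Introduction}

On a closed contact three-manifold, the contact volume can be recovered from the actions of Reeb orbits by means of a ``Weyl law'' for spectral invariants \cite{vc,altspec}. Irie used this to show that for a $C^\infty$-generic contact form, Reeb orbits are dense \cite{irieclosing} and equidistributed \cite{irieequi}. Hutchings \cite{frequent} found a consequence of the Weyl law which needs no genericity: there are Reeb orbits which cross a given symplectic surface almost as frequently as an average trajectory does, or more frequently. His theorem generalizes the inequality between mean action and the Calabi invariant for area-preserving disk maps \cite{calabi}. Other approaches to the disk case appear in \cite{lecalvez,bp}, but the only proof of the general theorem known to us is the original one.

That proof deforms the contact form in a way which can create new Reeb orbits, and much of the work goes into controlling them. In this paper we use a deformation which leaves every Reeb trajectory in place. The theorem then follows from the basic properties of spectral invariants in about two pages.

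\subsection{Statement of the main result}

We first recall the setting of \cite{frequent}. Throughout, $Y$ is a closed connected three-manifold and $\lambda$ is a contact form on $Y$, with Reeb vector field $R$. We orient $Y$ by $\lambda\wedge d\lambda$ and write $\op{vol}(Y,\lambda)=\int_Y\lambda\wedge d\lambda$. The embedded periodic orbits of $R$ are called {\bf simple Reeb orbits}, and they form a set $\mathcal{P}(\lambda)$. The {\bf action} of $\gamma\in\mathcal{P}(\lambda)$ is its period $\mathcal{A}(\gamma)=\int_\gamma\lambda$.

\begin{definition}
\label{def:ass}
An immersion $u:\Sigma\to Y$ of a compact oriented surface with boundary is an {\bf admissible symplectic surface} if:
\begin{description}
\item{(i)} $u$ embeds $\op{int}(\Sigma)$ into the complement of $L=u(\partial\Sigma)$.
\item{(ii)} $R$ crosses $u(\op{int}(\Sigma))$ transversely and positively.
\item{(iii)} $L$ is a union of simple Reeb orbits. For each of these orbits $\gamma$, the components of $\partial\Sigma$ lying over $\gamma$ all cover it with the same degree $q=q_\gamma\neq 0$. We write $m=m_\gamma$ for the number of these components.
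\end{description}
We put $\op{Area}(\Sigma,d\lambda)=\int_\Sigma u^*d\lambda$.
\end{definition}

\begin{definition}
\label{def:nice}
The triple $(Y,\lambda,u)$ is {\bf nice} if every simple Reeb orbit $\gamma\subset L$ is the core of a tube $N(\gamma)\simeq(\R/T\Z)\times D^2(r_0)$, where $T=\mathcal{A}(\gamma)$, with positively oriented coordinates $(t,r,\theta)$ in which
\begin{equation}
\label{eqn:model}
R=\partial_t+\frac{2\pi\rho}{T}\partial_\theta
\end{equation}
for some $\rho\in\R$. Here $(r,\theta)$ are polar coordinates on the disk.
\end{definition}

\begin{definition}
\label{def:dot}
Let $(Y,\lambda,u)$ be nice and let $\gamma\in\mathcal{P}(\lambda)$. If $\gamma\not\subset L$, then $\gamma\cdot\Sigma\in\Z$ is the algebraic intersection number. If $\gamma\subset L$, traverse a component of $\partial\Sigma$ over $\gamma$ in the direction of $R$, and let $p$ be the number of turns made by the conormal of $\Sigma$ in the $D^2(r_0)$ factor of $N(\gamma)$. Then
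\begin{equation}
\label{eqn:dot}
\gamma\cdot\Sigma=mq\left(\rho-\frac{p}{|q|}\right).
\end{equation}
\end{definition}

The number in parentheses is the rotation number denoted by $\op{rot}_\Sigma(\gamma)$ in \cite{frequent}. We call $(\gamma\cdot\Sigma)/\mathcal{A}(\gamma)$ the {\bf frequency} of $\gamma$.

\begin{theorem}
\label{thm:main}
Let $\lambda$ be a contact form on a closed connected three-manifold $Y$, and let $u:\Sigma\to Y$ be an admissible symplectic surface such that $(Y,\lambda,u)$ is nice. Then
\begin{equation}
\label{eqn:main}
\boxed{
\inf_{\gamma\in\mathcal{P}(\lambda)}\frac{\gamma\cdot\Sigma}{\mathcal{A}(\gamma)}
\;\le\;
\frac{\op{Area}(\Sigma,d\lambda)}{\op{vol}(Y,\lambda)}
\;\le\;
\sup_{\gamma\in\mathcal{P}(\lambda)}\frac{\gamma\cdot\Sigma}{\mathcal{A}(\gamma)}.
}
\end{equation}
\end{theorem}

The right inequality is Hutchings's theorem \cite[Thm.\ 1.10]{frequent}.

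\begin{example}
Both inequalities are sharp \cite[Ex.\ 1.13]{frequent}. The boundary of an irrational ellipsoid $E(a,b)$ has volume $ab$ and just two simple Reeb orbits $\gamma_1,\gamma_2$, with actions $a,b$. For the standard disk $\Sigma$ bounded by $\gamma_1$, the area is $a$, while $\gamma_1\cdot\Sigma=a/b$ and $\gamma_2\cdot\Sigma=1$. So all three terms in \eqref{eqn:main} equal $1/b$.
\end{example}

\begin{remark}
Hutchings asks in \cite[Question 1.19]{frequent} whether the left inequality holds with the infimum restricted to orbits that meet $u(\Sigma)$. Theorem~\ref{thm:main} gives a positive answer whenever all Reeb orbits meet $u(\Sigma)$, in particular for nice Birkhoff sections.
\end{remark}

\begin{remark}
Our proof never uses condition (ii) in Definition~\ref{def:ass}, so \eqref{eqn:main} also holds for surfaces which are not symplectic. For such surfaces, inequalities of this kind were proved in \cite[Thm.\ 1.9]{bechara}, assuming equidistribution of Reeb orbits instead of niceness.
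\end{remark}

\subsection{Idea of the proof}

We follow the heuristic in \cite[\S1.2]{frequent}. One looks for a family of contact forms $\lambda_s$ along which the action of each orbit $\gamma$ grows at the rate $\gamma\cdot\Sigma$, while the volume initially grows at the rate $2\op{Area}(\Sigma,d\lambda)$. An upper bound on frequencies then limits the growth of the spectral invariants, and so, by the Weyl law, the growth of the volume.

Hutchings constructs $\lambda_s$ by multiplying $\lambda$ by a function which differs from $1$ only in a thin slab along $\Sigma$. We instead take
\[
\lambda_s=\lambda+s\eta,
\]
where $\eta$ is obtained from a closed one-form on $Y\setminus L$ which is dual to $\Sigma$. The closed form is singular along $L$. The key observation is that, by \eqref{eqn:model}, its singular part can be taken to vanish on $R$, and can be cut off by a function which is constant along the flow. The resulting smooth form $\eta$ is no longer closed, but it still satisfies $\imath_Rd\eta=0$. Hence $\lambda_s$ has exactly the same Reeb orbits as $\lambda$, and their actions are exactly $\mathcal{A}(\gamma)+s(\gamma\cdot\Sigma)$, even for orbits in or near $L$.

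Because the orbits do not move, we can differentiate the spectral invariants using only the fact that the action spectrum of $\lambda$ has measure zero. As a result, several parts of the proof in \cite{frequent} are not needed: the normal forms for $\lambda$ and $\Sigma$ near $L$, the estimates on new orbits, the generic perturbation of the family, the approximation by nondegenerate forms, and the four-dimensional capacities. The one deep input which remains is the Weyl law.

Besides Hutchings's heuristic, we borrow the following ideas. The combination of the Weyl law with the measure zero property is due to Irie \cite{irieclosing}, who also differentiated spectral invariants along families in \cite{irieequi}. Adding a closed one-form to a contact form is a classical way to reparametrize a Reeb flow, and modifying one-forms in regions foliated by invariant tori is a standard technique for stable Hamiltonian structures \cite{cv}. Encoding intersections with $\Sigma$, and rotation numbers along $L$, by a class in $H^1(Y\setminus L;\R)$ follows \cite{bechara,cdhr}. Lemma~\ref{lem:eta}(c) below is a version of the action-linking lemma of \cite{bechara}, for which we give a direct proof.

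\subsection{Questions for further research}

We do not address Hutchings's question of whether niceness can be dropped. Niceness enters our argument only through Lemma~\ref{lem:eta}, which suggests the following.

\begin{question}
For which surfaces bounded by Reeb orbits is there a one-form with the properties in Lemma~\ref{lem:eta}? When there is none, can an approximate version be used in its place?
\end{question}

\paragraph{The rest of the paper.}
In \S\ref{sec:spectral} we state the published results that we use. In \S\ref{sec:proof} we construct $\eta$ and prove Theorem~\ref{thm:main}.

\section{Spectral invariants}
\label{sec:spectral}

An {\bf orbit set} for $\lambda$ is a finite formal sum $\alpha=\sum_im_i\gamma_i$ of simple Reeb orbits with positive integer coefficients. We integrate one-forms over orbit sets by linearity.

The ``elementary spectral invariants'' of \cite{altspec}, surveyed in \cite{notes}, are real numbers $c_k(Y,\lambda)\ge 0$ indexed by integers $k\ge 0$. They are defined for every contact form, degenerate or not, and by construction they are unchanged when $\lambda$ is pulled back by a diffeomorphism.

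\begin{proposition}[{\cite[Thms.\ 1.14 and 1.19]{altspec}}]
\label{prop:ck}
Every contact form $\lambda$ on a closed connected three-manifold $Y$ satisfies:
\begin{description}
\item{(Conformality)} $c_k(Y,r\lambda)=r\,c_k(Y,\lambda)$ for constants $r>0$.
\item{(Monotonicity)} $c_k(Y,\lambda)\le c_k(Y,e^f\lambda)$ for smooth functions $f\ge0$.
\item{(Spectrality)} $c_k(Y,\lambda)=\int_\alpha\lambda$ for some orbit set $\alpha$.
\item{(Weyl law)} $\lim_{k\to\infty}c_k(Y,\lambda)^2/k=2\op{vol}(Y,\lambda)$.
\end{description}
\end{proposition}

We also use the following consequence of Sard's theorem.

\begin{lemma}[{\cite[Lem.\ 2.2]{irieclosing}; see also \cite[Lem.\ 2.2]{ai}}]
\label{lem:null}
For any contact form $\lambda$ on a closed manifold, the set
\[
\mathcal{S}(\lambda)=\left\{\int_\alpha\lambda\;\bigg|\;\mbox{$\alpha$ is an orbit set for $\lambda$}\right\}\subset\R
\]
has Lebesgue measure zero.
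\end{lemma}

Our deformation moves the contact structure. This is harmless:

\begin{lemma}
\label{lem:lipschitz}
If $\{\lambda_s\}_{s\in[0,s_0]}$ is a smooth family of contact forms on $Y$, then for each $k$ the function $s\mapsto c_k(Y,\lambda_s)$ is Lipschitz.
\end{lemma}

\begin{proof}
Gray's stability theorem \cite[Thm.\ 2.2.2]{geiges} gives diffeomorphisms $\phi_s$ and a smooth family of functions $f_s$ with $\phi_s^*\lambda_s=e^{f_s}\lambda_0$. Let $C=\max|\partial_sf_s|$. Then $f_s\le f_{s'}+C|s-s'|$, so Monotonicity and Conformality give $c_k(Y,\lambda_s)\le e^{C|s-s'|}c_k(Y,\lambda_{s'})$ for all $s,s'\in[0,s_0]$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{A one-form dual to the surface}

\begin{lemma}
\label{lem:eta}
If $(Y,\lambda,u)$ is nice, then there is a smooth one-form $\eta$ on $Y$ such that:
\begin{description}
\item{(a)} $\imath_Rd\eta=0$.
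\item{(b)} $\int_\gamma\eta=\gamma\cdot\Sigma$ for every $\gamma\in\mathcal{P}(\lambda)$, including those in $L$.
\item{(c)} $\int_Y\lambda\wedge d\eta=\op{Area}(\Sigma,d\lambda)$.
\end{description}
\end{lemma}

\begin{proof}
{\em Step 1.\/} We begin with a closed form on $Y\setminus L$. The oriented surface $u(\op{int}(\Sigma))$ is properly embedded in $Y\setminus L$. By de Rham's theorem, there is a closed one-form $\eta_0$ on $Y\setminus L$ whose integral over any loop is the intersection number of that loop with $\Sigma$.

Shrink the tubes $N(\gamma)$ so that they are disjoint. On each punctured tube $N(\gamma)\setminus\gamma$, define the closed one-form
\[
\nu=\frac{d\theta}{2\pi}-\frac{\rho\,dt}{T}.
\]
By \eqref{eqn:model}, we have
\begin{equation}
\label{eqn:contractions}
dt(R)=1,\qquad dr(R)=0,\qquad \nu(R)=0.
\end{equation}
The classes of $dt$ and $\nu$ span the first cohomology of the punctured tube, so there $\eta_0=a\,dt+b\,\nu+dh$ for some constants $a,b$ and some function $h$. Subtract $d(\chi h)$ from $\eta_0$, where $\chi$ is supported in the interior of $N(\gamma)$ and equals $1$ near $\gamma$. After shrinking the tubes again, we have
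\[
\eta_0=a\,dt+b\,\nu\qquad\mbox{on $N(\gamma)\setminus\gamma$}.
\]

We find $a$ and $b$ by integrating over two loops. First, the intersection number of a meridian of $\gamma$ with $\Sigma$ equals that of $\partial\Sigma$ with a meridian disk, which is $mq$. Thus $b=mq$. Second, push a component of $\partial\Sigma$ over $\gamma$ slightly into $\op{int}(\Sigma)$, and orient it in the direction of $R$. This loop winds $|q|$ times in the $t$ direction and $p$ times in the $\theta$ direction. Its intersection number with $\Sigma$ is zero, since it can be pushed off $\Sigma$ in the normal direction. Thus $a|q|T+b(p-\rho|q|)=0$. Comparing with \eqref{eqn:dot}, we obtain
\begin{equation}
\label{eqn:ab}
b=mq,\qquad aT=\gamma\cdot\Sigma.
\end{equation}

{\em Step 2.\/} We now cut off the singular term. Let $\beta(r)$ be a smooth function which is $0$ near $r=0$ and $1$ near $r=r_0$. Define $\eta=\eta_0$ outside the tubes, and
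\[
\eta=a\,dt+b\,\beta(r)\,\nu\qquad\mbox{on $N(\gamma)$}.
\]
This is a smooth one-form on $Y$. Its differential vanishes outside the tubes, and
\[
d\eta=b\,\beta'(r)\,dr\wedge\nu\qquad\mbox{on $N(\gamma)$}.
\]
So (a) follows from \eqref{eqn:contractions}.

Since $\nu(R)=0$, we have $\eta(R)=\eta_0(R)$ on all of $Y\setminus L$. This proves (b) for orbits not in $L$. For $\gamma\subset L$, we have $\int_\gamma\eta=aT=\gamma\cdot\Sigma$ by \eqref{eqn:ab}.

To prove (c), note that on $N(\gamma)$ the three-form $(\lambda-dt)\wedge d\eta$ is annihilated by $\imath_R$, and so is zero. Therefore
\[
\int_{N(\gamma)}\lambda\wedge d\eta=\frac{b}{2\pi}\int_{N(\gamma)}\beta'(r)\,dt\wedge dr\wedge d\theta=bT=m_\gamma q_\gamma\mathcal{A}(\gamma).
\]
The sum of these numbers over $\gamma\subset L$ is $\int_{\partial\Sigma}u^*\lambda$, which equals $\op{Area}(\Sigma,d\lambda)$ by Stokes's theorem.
\end{proof}

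\subsection{Behavior of the spectral invariants under reparametrization}

\begin{lemma}
\label{lem:growth}
Let $\eta$ be a smooth one-form on $Y$ such that $\imath_Rd\eta=0$ and the set $\{\int_\gamma\eta\mid\gamma\in\mathcal{P}(\lambda)\}$ is countable. Suppose that $F\in\R$ satisfies
\begin{equation}
\label{eqn:F}
\int_\gamma\eta\le F\mathcal{A}(\gamma)\qquad\mbox{for all $\gamma\in\mathcal{P}(\lambda)$}.
\end{equation}
Choose $s_0>0$ so small that for all $s\in[0,s_0]$, the form $\lambda_s=\lambda+s\eta$ is contact, $\lambda_s(R)>0$, and $1+Fs>0$. Then for all $k$ and all $s\in[0,s_0]$,
\begin{equation}
\label{eqn:growth}
c_k(Y,\lambda_s)\le(1+Fs)\,c_k(Y,\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Since $\imath_Rd\lambda_s=0$, the Reeb vector field of $\lambda_s$ is $R/\lambda_s(R)$. So $\lambda_s$ and $\lambda$ have the same orbit sets. Let $G\subset\R$ be the countable set of integrals of $\eta$ over these orbit sets.

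Fix $k$ and write $c(s)=c_k(Y,\lambda_s)$. This function is Lipschitz by Lemma~\ref{lem:lipschitz}. Recall that if $g$ is a Lipschitz function on an interval and $S\subset\R$ has measure zero, then $g'=0$ almost everywhere on $g^{-1}(S)$; see \cite[Thm.\ 6.19]{ll}. By Lemma~\ref{lem:null}, we can apply this with $S=\mathcal{S}(\lambda)$ to each of the countably many functions $g(s)=c(s)-ns$ with $n\in G$. We conclude that almost every $s\in[0,s_0]$ has the following property:
\begin{equation}
\label{eqn:ae}
\mbox{if $n\in G$ and $c(s)-ns\in\mathcal{S}(\lambda)$, then $c'(s)=n$.}
\end{equation}

Fix such an $s$. By Spectrality, there is an orbit set $\alpha$ with
\[
c(s)=\int_\alpha\lambda+s\int_\alpha\eta.
\]
Taking $n=\int_\alpha\eta$ in \eqref{eqn:ae} gives $c'(s)=\int_\alpha\eta$. Then by \eqref{eqn:F},
\[
(1+Fs)\,c'(s)=\int_\alpha\eta+Fs\int_\alpha\eta\le F\int_\alpha\lambda+Fs\int_\alpha\eta=F\,c(s).
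\]
Thus the Lipschitz function $c(s)/(1+Fs)$ has nonpositive derivative almost everywhere. It is therefore nonincreasing, which proves \eqref{eqn:growth}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $F$ be any real number such that $\gamma\cdot\Sigma\le F\mathcal{A}(\gamma)$ for all $\gamma\in\mathcal{P}(\lambda)$, and let $\eta$ be given by Lemma~\ref{lem:eta}. The numbers $\int_\gamma\eta=\gamma\cdot\Sigma$ are integers, except possibly for the finitely many orbits in $L$. So Lemma~\ref{lem:growth} applies. Squaring \eqref{eqn:growth}, dividing by $2k$, and letting $k\to\infty$, we obtain from the Weyl law that
\[
\op{vol}(Y,\lambda_s)\le(1+Fs)^2\op{vol}(Y,\lambda)\qquad\mbox{for $s\in[0,s_0]$}.
\]
On the other hand, $\int_Y\eta\wedge d\lambda=\int_Y\lambda\wedge d\eta$ by Stokes's theorem, so Lemma~\ref{lem:eta}(c) gives
\[
\op{vol}(Y,\lambda_s)=\op{vol}(Y,\lambda)+2s\op{Area}(\Sigma,d\lambda)+s^2\int_Y\eta\wedge d\eta.
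\]
Comparing the terms of first order in $s$, we find that
\[
\op{Area}(\Sigma,d\lambda)\le F\op{vol}(Y,\lambda).
\]
This proves the right inequality in \eqref{eqn:main}.

If instead $\gamma\cdot\Sigma\ge F\mathcal{A}(\gamma)$ for all $\gamma\in\mathcal{P}(\lambda)$, then the same argument with $(-\eta,-F)$ in place of $(\eta,F)$ gives $\op{Area}(\Sigma,d\lambda)\ge F\op{vol}(Y,\lambda)$. This proves the left inequality. \qed

\end{document}
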